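# A short proof of the second-adjunction formulae in Heisenberg and Kac–Moody categorification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brundan, Savage and Webster expressed the leftward cups and caps of a Heisenberg categorification in terms of those of the associated Kac–Moody categorification. We give a short proof of their theorem for every central charge and in every characteristic. The cap and its bubble series are together the unique normalised solution of two linear equations. The partial fraction expansion of one rational function of one variable shows that the proposed formulae solve these equations. The same proof covers the quantum case.

## 1. Introduction

An action of the Heisenberg category on a locally finite abelian category induces an action of a Kac–Moody 2-category [HKM, Theorem 4.11]. Each action comes with two adjunctions. The first adjunctions agree by construction. The main theorem of Brundan, Savage and Webster's paper [U] says that the second adjunctions differ by explicit *internal bubbles*, and that the Heisenberg bubble series is the product of the shifted Kac–Moody bubble series. This is [U, Theorem 7.1], restated as Theorem 1 below.

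**Previous proofs.** The product formula was first obtained, indirectly, in [HKM, (5.37)–(5.38)]. For the cups and caps, the only proof I know is the one in [U]. The recent paper [Br] develops an analogue for the affine Brauer category and refers to [U] for the Heisenberg case.

The proof in [U] consists of six claims. It expands the internal bubbles as sums over subsets of colours and over multi-indices, introduces a variable for each colour, and matches the resulting multivariable partial fractions. This is done for a bubble, then for a curl, and then, by an omitted similar argument, for a second curl. It is written out for central charge $\kappa\le 0$. The proof of the quantum analogue [U, Theorem 8.3] is sketched.

**What is new.** The proof in Section 3 consists of two short lemmas, one summation and one evaluation. It simplifies the original in three ways.

1. The cap and its bubble series are characterised together. Both formulae then follow at once, and the sign of $\kappa$ matters only in the few lines proving Lemma 2.
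2. The product over colours is never expanded. Each colour contributes one principal part of this product, and these are added up.
3. The cup needs no curl computation. It follows from the cap formula and a bubble slide.

Section 4 deduces the quantum theorem by a substitution. This also supplies a scalar that is missing from the quantum cup and cap formulae in the August 2025 version of [U].

**Credit and inputs.** The formulae are those of [U], as is the plan of testing a candidate cap against bubble and curl relations. Internal bubbles appear earlier in [G]. Products of shifted bubble series over all colours but one are also used in [Br, §7]. The off-diagonal computations in Lemma 3 are rotated forms of [HKM, Lemmas 4.1–4.2], and we prove them directly.

We use the construction of the Kac–Moody action, which is needed to state the theorem. We also use the standard relations listed in Section 2, each of which concerns only one of the two actions. We use no result proved in [U], [Br] or [HKM, §5].

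## 2. Setting and statement

For a Laurent series $f$ in $u^{-1}$, let $f_+$ be its polynomial part and let $f_-=f-f_+$. Call $f$ *monic of degree* $n\in\mathbb Z$ if $f=u^n+{}$lower terms. We expand $(u-b)^{-1}$ as $\sum_{r\ge0}b^ru^{-r-1}$. Juxtaposing a functor and a natural transformation denotes whiskering. Juxtaposing two morphisms denotes composition.

### 2.1. The Heisenberg action

Let $\Bbbk$ be an algebraically closed field. Let $\mathcal R$ be a locally finite $\Bbbk$-linear abelian category with an action of the degenerate Heisenberg category of central charge $\kappa\in\mathbb Z$. The action provides endofunctors $E,F$ and the following data:

- a first adjunction $\eta:1\to FE$, $\varepsilon:EF\to1$ (the rightward cup and cap);
- a second adjunction $d:1\to EF$, $c:FE\to 1$ (the leftward cup and cap);
- a dot $x:E\to E$, its mate $y:F\to F$, and a crossing $s:EE\to EE$;
- counterclockwise and clockwise bubble series $O(u),\bar O(u)$, with coefficients in $\operatorname{End}(1)$.

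With $x_1=xE$ and $x_2=Ex$, we have
$$x_1s-sx_2=1=sx_1-x_2s. \tag{1}$$
Name the dots on $EF$ and on $FE$ as follows:
$$a=xF,\quad a'=Ey,\qquad b=Fx,\quad b'=yE .$$
For $\phi:EE\to EE$, define its rotation $\phi^\flat=FE\varepsilon\circ F\phi F\circ\eta EF:EF\to FE$. The rightward crossing is $\sigma=s^\flat$.

A polynomial $f=\sum f_ru^r$ with coefficients in $\operatorname{End}(1)$ acts on caps $\alpha:EF\to1$ and $\gamma:FE\to 1$ by
$$f\cdot\alpha=\sum_r f_r\,\alpha\, a^r,\qquad f\cdot\gamma=\sum_r f_r\,\gamma\, b^r. \tag{2}$$

We use the following relations from [B2] and [HKM, §3.1]. The sign of $\bar O$ is as in [U].

**(H1) Inversion.** The following matrix $M$ is invertible:
$$\begin{aligned}
(\sigma,\ \eta,\ b\eta,\ \dots,\ b^{-\kappa-1}\eta)&:EF\oplus1^{\oplus(-\kappa)}\to FE&&\text{if }\kappa\le0,\\
(\sigma,\ \varepsilon,\ \varepsilon a,\ \dots,\ \varepsilon a^{\kappa-1})^{\mathsf T}&:EF\to FE\oplus 1^{\oplus\kappa}&&\text{if }\kappa>0.
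\end{aligned}$$

**(H2) Bubbles.** $O$ is monic of degree $\kappa$, $\;O_-=c(u-b)^{-1}\eta$, and $O\bar O=-1$.

**(H3) Curl.** $c\sigma=O_+\cdot\varepsilon$.

Relation (H3) is the usual left curl relation with its upper end bent down. Indeed, the usual relation equates the curl $cE\circ Fs\circ\eta E$ with the $u^{-1}$-coefficient of $(OE)(u-x)^{-1}$. That coefficient is the polynomial $O_+E$ evaluated at $x$. Applying $\psi\mapsto\varepsilon\circ\psi F$ gives (H3).

### 2.2. The Kac–Moody action

We recall the construction of [HKM, §4]. The set $I\subset\Bbbk$ of eigenvalues of $x$ is stable under $i\mapsto i\pm1$. Taking generalised eigenspaces of $x$ and $y$ gives $E=\bigoplus_{i\in I}E_i$ and $F=\bigoplus_{i\in I}F_i$. These sums are finite on each object.

We always extend maps between summands by zero. Thus $\eta=\sum\eta_i$ and $\varepsilon=\sum\varepsilon_i$, where $\eta_i:1\to F_iE_i$ and $\varepsilon_i:E_iF_i\to1$.

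Put $m_{ij}=\delta_{j,i+1}+\delta_{j,i-1}$. By [HKM, Theorem 4.11], the Kac–Moody 2-category [R, KL] with Cartan matrix $(2\delta_{ij}-m_{ij})$ acts on a weight decomposition $\mathcal R=\bigoplus_\lambda\mathcal R_\lambda$. Its rightward cups and caps are $\eta_i,\varepsilon_i$, and its dot on $E_i$ is $x-i$. Its crossing on $E_iE_i$ is
$$\tau_i=(s_i+1)(1+x_1-x_2)^{-1}, \tag{3}$$
where $s_i$ is the component $E_iE_i\to E_iE_i$ of $s$. Put $\sigma_i=\tau_i^\flat$.

Let $d_i:1\to E_iF_i$ and $c_i:F_iE_i\to1$ be the Kac–Moody second adjunction. Let $O_i,\bar O_i$ be the counterclockwise and clockwise Kac–Moody bubble series, and set
$$L_i(u)=O_i(u-i),\qquad \bar L_i(u)=\bar O_i(u-i).$$
We use the following relations from [KL], [B1] and [HKM, §3.3], normalised as in [U]. They are written in terms of $x$ rather than $x-i$; shifting $u$ commutes with $f\mapsto f_\pm$. On $\mathcal R_\lambda$ we abbreviate $h_i=h_i(\lambda)$.

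**(K0) Dot slides.** $x_1\tau_i-\tau_ix_2=1$ and $c_ib=c_ib'$.

**(K1) Inversion.** $E_jF_i\cong F_iE_j$ for $i\ne j$. Also $E_iF_i\cong F_iE_i\oplus1^{\oplus h_i}$ if $h_i\ge0$, and $E_iF_i\oplus1^{\oplus(-h_i)}\cong F_iE_i$ if $h_i\le0$.

**(K2) Bubbles.** $L_i$ is monic of degree $h_i$, $\;L_i\bar L_i=1$, and
$$(L_i)_-=c_i(u-b)^{-1}\eta_i,\qquad(\bar L_i)_-=\varepsilon_i(u-a)^{-1}d_i.$$

**(K3) Dotted curls.** $c_ib^r\sigma_i=(u^rL_i)_+\cdot\varepsilon_i$ for $r\ge0$. Here the curl is bent as in (H3).

**(K4) Bubble slides.** $E_iL_j=(u-x+i-j)^{m_{ij}}\,(L_jE_i)$ for $j\neq i$.

### 2.3. The theorem

On any object $V$, the sum
$$(L_j)_-=\sum_{r\ge0}c_j(b-j)^r\eta_j\,(u-j)^{-r-1}$$
is finite, because $b-j$ is nilpotent on $F_jE_jV$. So on $V$ the series $L_j$ is a Laurent polynomial in $u-j$. The same holds for $\bar L_j$. By (K1) and (K2), both equal $1$ on $V$ when $E_jV=F_jV=0$, which is the case for all but finitely many $j$.

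Since $x-j$ is invertible on $E_i$ for $j\ne i$, we can substitute $u=x$ and define endomorphisms of $E_i$:
$$\beta_i=\prod_{j\ne i}(E_iL_j)(x),\qquad \bar\beta_i=-\prod_{j\ne i}(\bar L_jE_i)(x). \tag{4}$$
The coefficients occurring here commute with each other and with $x$, by naturality.

These are exactly the counterclockwise and clockwise internal bubbles of [U, (7.3)–(7.5)]. There the $j$th factor is written as a sum of two diagrams, which are the values at $x$ of the negative part and of the polynomial part of $L_j$ (respectively $\bar L_j$).

**Theorem 1** (Brundan–Savage–Webster). *We have*
$$c=\sum_{i\in I}c_i\circ F_i\beta_i,\qquad d=\sum_{i\in I}\bar\beta_iF_i\circ d_i,$$
$$O(u)=\prod_{i\in I}O_i(u-i),\qquad \bar O(u)=-\prod_{i\in I}\bar O_i(u-i).$$
*In particular, the components $F_iE_j\to1$ of $c$ and $1\to E_iF_j$ of $d$ vanish for $i\ne j$.*

## 3. Proof of Theorem 1

Rotation sends $x_1\phi,\ \phi x_1,\ \phi x_2,\ x_2\phi,\ 1$ to $b\phi^\flat,\ b'\phi^\flat,\ \phi^\flat a,\ \phi^\flat a',\ \eta\varepsilon$, respectively. So (1) becomes
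$$b\sigma-\sigma a=\eta\varepsilon=b'\sigma-\sigma a'. \tag{5}$$
By (3) and (K0), $s_i=\tau_i+\tau_ix_1-x_1\tau_i$. Rotating this shows that
$$\text{the component }E_iF_i\to F_iE_i\text{ of }\sigma\text{ has the form }\sigma_i+(b'-b)\theta_i. \tag{6}$$
Here $\theta_i=\sigma_i$, but its value will not matter.

It suffices to prove the theorem on a nonzero object $V\in\mathcal R_\lambda$. In Steps 1–3 all natural transformations are evaluated on $V$. Let $Z$ be the centre of $\operatorname{End}(V)$. It contains the coefficients of all the bubble series.

### Step 1. Uniqueness

Say that a morphism $\gamma:FEV\to V$ and a series $f\in Z((u^{-1}))$ are *matched* if
$$\gamma(u-b)^{-1}\eta=f_-\qquad\text{and}\qquad\gamma\sigma=f_+\cdot\varepsilon .$$
By (H2) and (H3), the pair $(c,O)$ is matched.

**Lemma 2.** *There is at most one matched pair $(\gamma,f)$ with $f$ monic of degree $\kappa$.*

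*Proof.* The difference of two such pairs is a matched pair $(\gamma,f)$ with $f=\sum_{r<\kappa}f_ru^r$. If $\kappa\le0$, then $f_+=0$, so $\gamma\sigma=0$. Also $\gamma b^r\eta=f_{-r-1}=0$ for $0\le r<-\kappa$. Thus $\gamma M=0$. If $\kappa>0$, the equation $\gamma\sigma=f_+\cdot\varepsilon$ says that $(\gamma,-f_0,\dots,-f_{\kappa-1})M=0$.

In both cases (H1) gives $\gamma=0$ and $f_+=0$. Then $f_-=\gamma(u-b)^{-1}\eta=0$. ∎

### Step 2. The contribution of one colour

Regard $K=Z\otimes_\Bbbk\Bbbk(u)$ as a subring of $Z((u^{-1}))$. Let $K_i=Z\otimes_\Bbbk\Bbbk[u]_{(u-i)}$ be the subring of functions with no pole at $i$. The *principal part at $i$* of $f\in K$ is the unique $P\in(u-i)^{-1}Z[(u-i)^{-1}]$ such that $f-P\in K_i$.

The maps $a-i$ on $E_iF_iV$ and $b-i$ on $F_iE_iV$ are nilpotent. Hence the action (2) of $Z[u]$ on caps of colour $i$ extends to $K_i$.

**Lemma 3.** *Let $g\in K_i$, put $\gamma=g\cdot c_i$, and let $P$ be the principal part of $gL_i$ at $i$. Then*
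$$\gamma(u-b)^{-1}\eta=P,\qquad \gamma\sigma=(gL_i-P)\cdot\varepsilon_i-\sum_{j\ne i}P\cdot\varepsilon_j .$$

*Proof.* We first show that
$$\gamma(u-b)^{-1}\eta_i=P,\qquad\gamma\sigma_i=(gL_i-P)\cdot\varepsilon_i. \tag{7}$$
If $g\in Z[u]$, then $gL_i$ is a Laurent polynomial in $u-i$. So $P=(gL_i)_-$, and (7) follows from (K2) and (K3) by $Z$-linearity. If $g\in(u-i)^NK_i$ with $N$ large, both sides of both equations vanish. Since $K_i=Z[u]+(u-i)^NK_i$, this proves (7), and with it the first assertion.

Now we compute $\gamma\sigma$ on each summand of $EFV$. Note that $\gamma b=\gamma b'$ by (K0).

- *On $E_jF_kV$ with $j\ne k$.* By (5), $\gamma\sigma(a-a')=\gamma(b-b')\sigma=0$. Here $a-a'$ is invertible, so $\gamma\sigma=0$.

- *On $E_iF_iV$.* By (6) and (7), $\gamma\sigma=\gamma\sigma_i=(gL_i-P)\cdot\varepsilon_i$.

- *On $E_jF_jV$ with $j\neq i$.* Here $a-i$ is invertible, and (5) reads $\sigma=\big((b-i)\sigma-\eta\varepsilon_j\big)(a-i)^{-1}$. Iterate this, using $\gamma(b-i)^N=0$ for large $N$, to get
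$$\gamma\sigma=-\sum_{r\ge0}\gamma(b-i)^r\eta\;\varepsilon_j(a-i)^{-r-1}.$$
This equals $-P\cdot\varepsilon_j$, because $P=\sum_r\gamma(b-i)^r\eta\,(u-i)^{-r-1}$ by the first assertion. ∎

### Step 3. The cap and the bubbles

Put
$$L=\prod_{j}L_j\in K,\qquad G_i=\prod_{j\ne i}L_j\in K_i,\qquad\gamma=\sum_iG_i\cdot c_i .$$
Let $P_i$ be the principal part of $L=G_iL_i$ at $i$. The partial fraction expansion of $L$ says that $\sum_iP_i=L_-$. Apply Lemma 3 with $g=G_i$ and sum over $i$:
$$\gamma(u-b)^{-1}\eta=\sum_iP_i=L_-,\qquad
\gamma\sigma=\sum_j\Big(L-\sum_iP_i\Big)\cdot\varepsilon_j=L_+\cdot\varepsilon .$$
So $(\gamma,L)$ is matched.

The series $L$ is monic of degree $\sum_ih_i$. This degree is $\kappa$, because taking lengths in (H1) and (K1) gives
$$\kappa\,\ell(V)=\ell(EFV)-\ell(FEV)=\sum_ih_i\,\ell(V).$$
Lemma 2 now gives $c=\gamma$ and $O=L$. By naturality of $c_i$, we have $G_i\cdot c_i=c_i\circ F_i\beta_i$. This proves the formulae for $c$ and $O$. The formula for $\bar O=-O^{-1}$ follows by inversion.

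### Step 4. The cup

Multiply (K4) by $\bar L_jE_i$ and set $u=x$. This is allowed because on each object all factors are Laurent polynomials in $u-j$. We get
$$(E_iL_j)(x)\,(\bar L_jE_i)(x)=(i-j)^{m_{ij}}.$$
Hence
$$\beta_i\bar\beta_i=\bar\beta_i\beta_i=-\prod_{j\ne i}(i-j)^{m_{ij}}=-(-1)(1)=1 .$$

Transport the adjunction $(c_i,d_i)$ along the automorphism $\beta_i$ of $E_i$. The result has counit $c_i\circ F_i\beta_i$ and unit $\bar\beta_iF_i\circ d_i$. By Step 3, the direct sum of these adjunctions has counit $c$. The counit of an adjunction determines its unit, so $d=\sum_i\bar\beta_iF_i\circ d_i$. This completes the proof of Theorem 1. ∎

## 4. The quantum case

Now let $\mathcal R$ carry an action of the quantum Heisenberg category [Q], with parameters $z=q-q^{-1}\ne0$ and $t$. Here $t$ is a nonzero scalar or, more generally, an automorphism of the identity functor commuting with $E$ and $F$.

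We list the changes to Section 2, following [Q] and [HKM, §§3.2, 4] with the normalisations of [U, §8]. The dot $x$ is invertible. The positive crossing $T$ satisfies
$$T-T^{-1}=z,\qquad Tx_2T=x_1.$$
Relation (H1) holds with $\sigma^-=(T^{-1})^\flat$ in place of $\sigma$. The series $O$ has leading term $tz^{-1}u^\kappa$. The bubble relations and the once-dotted curl relation are
$$O_-=cb(u-b)^{-1}\eta,\qquad O\bar O=-z^{-2},\qquad cb\,\sigma^-=z\,(O_+\cdot\varepsilon)\,a. \tag{8}$$

The set $I\subset\Bbbk^\times$ is stable under $i\mapsto q^{\pm2}i$, and $m_{ij}=\delta_{j,q^2i}+\delta_{j,q^{-2}i}$. The Kac–Moody dot on $E_i$ is $x/i-1$. The crossing on $E_iE_i$ is
$$\tau_i=i\,(T_i+q^{-1})(qx_1-q^{-1}x_2)^{-1},$$
where $T_i$ is the component $E_iE_i\to E_iE_i$ of $T$. On $\mathcal R_\lambda$ put
$$L_j=j^{h_j}O_j(u/j-1),\qquad\bar L_j=j^{-h_j}\bar O_j(u/j-1).$$
The quantum internal bubbles of [U] are
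$$\beta_i=tz^{-1}x^{-1}\prod_{j\ne i}(E_iL_j)(x),\qquad\bar\beta_i=-t^{-1}z^{-1}x^{-1}\prod_{j\ne i}(\bar L_jE_i)(x).$$

**Theorem 4.** *On $\mathcal R_\lambda$ we have*
$$c=\sum_i i^{\,1+h_i(\lambda)}\,c_i\circ F_i\beta_i,\qquad d=\sum_i i^{\,1-h_i(\lambda)}\,\bar\beta_iF_i\circ d_i,$$
$$O=tz^{-1}\prod_iL_i,\qquad\bar O=-t^{-1}z^{-1}\prod_i\bar L_i .$$

*Proof.* We check the hypotheses used in Steps 1–3.

*Heisenberg side.* Put $s=z^{-1}x_1^{-1}T=z^{-1}T^{-1}x_2^{-1}$. Then
$$x_1s-sx_2=z^{-1}(T-T^{-1})=1,\qquad sx_1-x_2s=z^{-1}x_1^{-1}(T-T^{-1})x_1=1.$$
So (5) holds for $\sigma=s^\flat$. The two expressions for $s$ give
$$\sigma=z^{-1}\sigma^-a^{-1}=b^{-1}(z^{-1}\sigma^-+\eta\varepsilon).$$
Thus replacing $\sigma^-$ by $\sigma$ in $M$ is an invertible column operation if $\kappa\le0$, and an invertible row operation if $\kappa>0$. So (H1) holds for $\sigma$. By (8), the pair $(t^{-1}z\,cb,\ t^{-1}z\,O)$ is matched, and its series is monic of degree $\kappa$.

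*Kac–Moody side.* Put $\tilde\tau_i=\tau_i/i$, $\;\tilde\sigma_i=\tilde\tau_i^\flat$ and $\tilde c_i=i^{1+h_i}c_i$. Then $x_1\tilde\tau_i-\tilde\tau_ix_2=1$, so $T_i=q\tilde\tau_ix_1-q^{-1}x_1\tilde\tau_i$. Therefore
$$s_i=\tilde\tau_i+qz^{-1}x_1^{-1}(\tilde\tau_ix_1-x_1\tilde\tau_i).$$
This gives (6) for $\tilde\sigma_i$, with $\theta_i=qz^{-1}b^{-1}\tilde\sigma_i$. Substituting $u/i-1$ for $u$ in the Kac–Moody bubble and curl relations gives
$$(L_i)_-=i^{h_i}c_i(u/i-b/i)^{-1}\eta_i=\tilde c_i(u-b)^{-1}\eta_i,\qquad \tilde c_ib^r\tilde\sigma_i=(u^rL_i)_+\cdot\varepsilon_i .$$
Also $\tilde c_ib=\tilde c_ib'$, the series $L_i$ is monic of degree $h_i$, and (K1) is unchanged.

Steps 1–3 therefore apply with $\tilde c_i,\tilde\sigma_i$ in place of $c_i,\sigma_i$. They give $t^{-1}z\,cb=\sum_iG_i\cdot\tilde c_i$ and $t^{-1}z\,O=\prod_iL_i$. These are the formulae for $c$ and $O$. The formula for $\bar O$ follows from (8).

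The bubble slide now reads $E_iL_j=(u-jx/i)^{m_{ij}}(L_jE_i)$ for $j\ne i$. As in Step 4,
$$\beta_i\bar\beta_i=-z^{-2}x^{-2}(x-q^2x)(x-q^{-2}x)=1.$$
If $E_i$ maps $\mathcal R_\mu$ to $\mathcal R_\lambda$, then $h_i(\lambda)=h_i(\mu)+2$. So the inverse of $i^{1+h_i(\mu)}\beta_i$ is $i^{1-h_i(\lambda)}\bar\beta_i$. The formula for $d$ follows, since the counit determines the unit. ∎

**Remark.** The scalars $i^{1\pm h_i(\lambda)}$ do not appear in Theorem 8.3 of the August 2025 version of [U]. With the normalisations used there, they are needed.

To see this, take $\kappa=-2$ and $V\neq0$ with $FV=0$ and $EV=E_iV$. An example is the simple module in rank zero for the tower of cyclotomic Hecke algebras with polynomial $(u-i)^2$. On $V$ we have $h_i=-2$ and $\beta_i=tz^{-1}x^{-1}$. The leading terms of $O$ and $O_i$ give
$$cb^2\eta=tz^{-1},\qquad c_i\eta_i=0,\qquad c_i(b/i-1)\eta_i=1.$$
Hence $(c_i\circ F_i\beta_i)\,b^2\eta=tz^{-1}c_ib\eta_i=i\,cb^2\eta$. So the factor $i^{1+h_i}=i^{-1}$ cannot be dropped when $i\neq1$.
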